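\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title[Existence and rigidity of symplectic symmetries]{Existence and rigidity of symplectic symmetries of $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Kwasik described the fixed points of a pseudofree symplectic $\Z_p$-action on a minimal symplectic $4$-manifold with $c_1^2=0$ and $b_2^+\geq 2$, when the action on $H^2$ is trivial. We extend their description to all values of $c_1^2$, with at most $6c_1^2$ exceptional fixed points, and add a bound on the number of groups of fixed points. It follows that a simply connected minimal symplectic $4$-manifold with $b_2^+\geq 2$ and $c_1^2<\frac{4}{13}\chi_h$ has no homologically trivial, pseudofree symplectic symmetries of any prime order. Pseudofreeness is essential: we construct homologically trivial symplectic actions of every cyclic group of odd order on homotopy $K3$ surfaces and on other homotopy elliptic surfaces. This determines which finite groups act smoothly and homologically trivially on some homotopy $K3$ surface.
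\end{abstract}

\maketitle

\section{Introduction}

A finite group action on a $4$-manifold is {\it homologically trivial} if it induces the identity on homology, and {\it pseudofree} if it is free outside a finite set. Topologically such actions are plentiful. By Edmonds \cite{E1}, every closed simply connected $4$-manifold has a locally linear $\Z_p$-action with both properties, for every prime $p>3$. How many of these actions survive in the presence of a smooth or symplectic structure is much less understood.

Chen and Kwasik \cite{CK} approached the symplectic case through an equivariant version of the work of Taubes \cite{T}. They showed that the standard $K3$ surface has no homologically trivial symplectic symmetries. Their main theorem lists the possible fixed-point data of a pseudofree symplectic $\Z_p$-action, trivial on $H^2(M;\Q)$, on a minimal symplectic $4$-manifold $M$ with $c_1^2=0$ and $b_2^+\geq 2$. When the signature is nonzero, this excludes homologically trivial pseudofree actions for $p=2,3$ and $p=11\bmod 12$. It does not settle the other primes, manifolds with $c_1^2>0$, or the rigidity of actions with fixed surfaces. We address all three.

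Throughout, $4$-manifolds are closed and connected, and actions are effective. We write $E(N)$ for the simply connected relatively minimal elliptic surface with Euler characteristic $12N$ and no multiple fibers, so that $E(2)$ is the $K3$ surface. We begin with an existence theorem.

\vspace{3mm}

\noindent{\bf Theorem A:}\hspace{2mm}{\em
For every $N\geq 2$ and every odd $n\geq 3$, there is a minimal symplectic $4$-manifold homeomorphic to $E(N)$ with a symplectic $\Z_n$-action which is trivial on integral homology. The fixed-point set consists of $2N$ spheres and $8N$ isolated points.
}

\vspace{3mm}

Together with known topological restrictions, the case $N=2$ gives a complete classification.

\vspace{3mm}

\noindent{\bf Corollary A:}\hspace{2mm}{\em
A finite group acts smoothly and homologically trivially on some homotopy $K3$ surface if and only if it is cyclic of odd order. The same holds for symplectic actions.
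}

\vspace{3mm}

\noindent{\bf Remarks:}\hspace{2mm}
(1) Whether a homotopy $K3$ surface has a homologically trivial smooth $\Z_p$-action is asked in \cite[Question 4.5]{C1} and again in \cite{AH}. The answer is yes for every odd $p$. Theorem A also answers \cite[Question 1.5(4)]{C2} negatively: the homeomorphism type of a simply connected spin $4$-manifold with nonzero signature does not bound the prime orders of smooth actions. Our manifolds are exotic, and we do not settle the original question of Edmonds \cite[Problem 4.124(B)]{Kirby} about the standard smooth structure on $K3$.

(2) The closest earlier examples known to us are the following. Chen \cite[Example 1.3]{C2} constructed symplectic actions of all prime orders $p\geq 5$ on manifolds homeomorphic to $E(1)$, where $b_2^+=1$. Catanese, Liu and Sch\"utt \cite{CLS} found automorphisms, trivial on rational cohomology, of algebraic properly elliptic surfaces with $p_g>0$ and $\chi({\mathcal O})>0$. They also showed that a prime order $p>5$ occurs there only if $(p^2-1)/24$ divides $\chi({\mathcal O})$.

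(3) For $N=2$ and $n=3$, Theorem A contradicts \cite[Theorem 1.1]{Kim}. In our example the three characters of $\Z_3$ occur in the index of the Dirac operator with multiplicities $(-2,2,2)$. The argument of \cite{Kim} adapts a vanishing theorem of Fang \cite{Fa}, which needs all three to be at most $1$, whereas \cite[Proposition 4.1]{Kim} bounds only the first. We believe the discrepancy arises there. Our construction uses no gauge theory.

\vspace{2mm}

We turn to the main result. Fix a generator of $G\equiv\Z_p$ and let $\mu_p\equiv\exp(\frac{2\pi i}{p})$. A fixed point has {\it weights} $(a,b)$ if the generator acts on its tangent space by $(z_1,z_2)\mapsto(\mu_p^az_1,\mu_p^bz_2)$, in complex coordinates compatible with the symplectic form. Let $b_G^1=\dim H^1(M;\R)^G$, let $b_G^{2,+}$ be the positive index of the cup product on $H^2(M;\R)^G$, and set
$$
t_p=\dim_{\Z_p}H_1(M;\Z_p),\qquad \chi_h=\tfrac14(\chi(M)+\sign(M)).
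$$

\vspace{1mm}

\noindent{\bf Theorem B:}\hspace{2mm}{\em
Let $G\equiv\Z_p$, $p$ prime, act symplectically and pseudofreely on a minimal symplectic $4$-manifold $M$, with $b_G^{2,+}\geq 2$. If $p=3$, assume also that $G$ acts trivially on $H^2(M;\Q)$. Then, after at most $6c_1^2$ fixed points are discarded, the rest can be partitioned into groups with the following weights, where $k\neq 0\bmod p$ depends on the group.
\begin{itemize}
\item [{(1)}] $(k,-k)$.
\item [{(2)}] $(2k,3k)$, $(-k,6k)$, with $p>5$.
\item [{(3)}] $(k,2k)$, $(-k,4k)$, $(-k,4k)$, with $p>3$.
\item [{(4)}] $(k,k)$, $(-k,3k)$, $(-k,3k)$, $(-k,3k)$, with $p>3$.
\item [{(5)}] $(k,k)$, $(k,k)$, $(k,k)$, with $p=3$.
\end{itemize}
Moreover, this can be done so that the total number of groups of types {\em (2)--(5)} is at most $1-b_G^1+b_G^{2,+}+t_p$.
}

\vspace{3mm}

When $c_1^2=0$ and $G$ acts trivially on $H^2(M;\Q)$, the first assertion is \cite[Theorem B]{CK}. The last assertion is new in that case too, and it is what removes the restriction on $p$ in part (a) of the next result.

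\vspace{3mm}

\noindent{\bf Corollary B:}\hspace{2mm}{\em
Suppose a minimal symplectic $4$-manifold $M$ with $b_2^+\geq 2$ has a pseudofree symplectic $\Z_p$-action, $p$ prime, which is trivial on rational homology. Then:
\begin{itemize}
\item [{(a)}] $\chi_h\leq\frac{13}{4}c_1^2+t_p$. In particular, if $M$ is simply connected and $c_1^2<\frac{4}{13}\chi_h$, there is no such action for any prime $p$.
\item [{(b)}] At most $6c_1^2$ fixed points have weights of the form $(k,-k)$.
\item [{(c)}] If $p\neq 1\bmod 4$ and $p\neq 1\bmod 6$, then $\chi_h\leq\frac{p}{2}c_1^2$.
\end{itemize}
}

\vspace{2mm}

\noindent{\bf Remarks:}\hspace{2mm}
(1) For $c_1^2=0$, parts (b) and (c) reduce to \cite[Corollary B]{CK}. Part (a) gives pseudofree rigidity at every prime for all simply connected minimal symplectic $4$-manifolds with $c_1^2=0$ and $b_2^+\geq 2$. For instance, the locally linear $\Z_5$- and $\Z_7$-actions on $K3$ in \cite[Example 3.9]{CK} satisfy the conclusion of the main theorem there, but are not symplectic for any smooth structure with the standard orientation. By Theorem A, part (a) is false without pseudofreeness.

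(2) Example 3.7 shows that exceptional fixed points do occur when $c_1^2>0$. We do not claim that the constant $\frac{13}{4}$ is optimal, and we do not know whether the term $t_p$ in (a) is necessary.

(3) Taubes curves with $c_1^2>0$ were studied by Chen \cite{C2}, in order to bound $p$ in terms of the Betti numbers and $c_1(K)\cdot[\omega]$. The idea of relating their multiplicities to the weights by a congruence appears in \cite[Lemma 1.6]{C2}. Our estimates do not involve $[\omega]$.

\vspace{2mm}

Section 2 proves Theorem A and Corollary A. Section 3, which is independent of it, proves Theorem B and Corollary B and ends with the example.

\section{The Proof of Theorem A}

Fix an odd $n\geq 3$, and put $G=\Z_n$ and $g=N-1\geq 1$. In part 1 we construct a $3$-manifold $\tilde Y$ with commuting actions of $G$ and an involution. In part 2 we apply the Kummer construction to $\tilde Y\times\s^1$. For $g=1$, the link below is a four-component link in $T^3$ of the kind used by McMullen and Taubes \cite{MT} for a different purpose. Cyclic branched covers were used to produce exotic actions in \cite{FSS}.

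\vspace{2mm}

\noindent{\bf Part 1:}\hspace{2mm}
Let $\Sigma$ be the closed genus $g$ Riemann surface $y^2=x^{2g+1}-1$, and let $h(x,y)=(x,-y)$. The fixed points of $h$ are a point $w_\infty$ at infinity and points $w_0,\dots,w_{2g}$ over the roots of unity, in cyclic order. For $i\in\Z_{2g+1}$ let $c_i$ be the preimage of the arc of the unit circle from $x(w_{i-1})$ to $x(w_i)$. It is a smooth simple closed curve, and $h$ acts on it as a reflection. The curves $c_i$ and $c_{i+1}$ cross transversely at $w_i$, and there are no other intersections.

Put $\Gamma=c_1\cup\dots\cup c_{2g}$. Then $\Sigma\setminus\Gamma$ is a double cover of an open disc branched at one point, hence an open disc. In particular $c_1,\dots,c_{2g}$ form a basis of $H_1(\Sigma)$. Parametrize $c_0$ by $\gamma:\R/\Z\to c_0$ so that $\gamma(-z)=h\gamma(z)$, $\gamma(0)=w_{2g}$ and $\gamma(\frac12)=w_0$.

Let $Y=\Sigma\times\R/\Z$, with the involution $\iota(q,z)=(hq,-z)$. Define a link $L\subset Y$ with $2g+2$ components by
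\begin{gather*}
L_i=c_i\times\{0\}\quad(i=1,3,\dots,2g-1),\qquad
L_i=c_i\times\{\tfrac12\}\quad(i=2,4,\dots,2g),\\
L_0=\{(\gamma(z),z):z\in\R/\Z\},\qquad L_\infty=\{w_\infty\}\times\R/\Z.
\end{gather*}
The components are disjoint and $\iota$-invariant. Each contains two fixed points of $\iota$, so $L$ contains all $4g+4$ of them.

Near $c_i$ there are coordinates $(s,u)\in\R/\Z\times(-1,1)$ in which $h(s,u)=(-s,-u)$; for $c_0$ we arrange $\gamma(s)=(s,0)$. Hence each $L_j$ has a thin tubular neighborhood $\nu_j\cong\R/\Z\times D^2$ on which
\begin{equation}\label{tube}
\iota(s,w)=(-s,-w).
\end{equation}
For $L_0$, use $z$ as the circle coordinate and $(s-z,u)$ as normal coordinates. Let $\lambda_j=\R/\Z\times\{1\}$ and $m_j=\{0\}\times\partial D^2$. For $1\leq j\leq 2g$ we choose the coordinates so that $\lambda_j$ lies in the same level surface as $L_j$. Let $Y_0$ be the complement of the interiors of the $\nu_j$.

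\begin{lemma}\label{group}
There is an $\iota$-invariant homomorphism $\phi:\pi_1(Y_0)\to\Z$ whose kernel is normally generated by the $\lambda_j$, and such that $\phi(m_j)=\pm1$ for all $j$.
\end{lemma}

\begin{proof}
Let $Y'$ be obtained from $Y_0$ by Dehn filling along $\lambda_1,\dots,\lambda_{2g}$. The level $z=0$ of $Y_0$ is a connected planar surface. Its boundary consists of two parallel copies of each of $\lambda_1,\lambda_3,\dots,\lambda_{2g-1}$, and meridians of $L_0$ and $L_\infty$. Capping off the former in the filling tori gives an annulus in $Y'$. The level $z=\frac12$ gives a second annulus in the same way. These annuli cut $Y'$ into two pieces $W$ and $W'$, where $W$ corresponds to $0\leq z\leq\frac12$.

Let $P$ be the level $z=\frac14$ of $Y_0$. It is $\Sigma$ with two discs, disjoint from $\Gamma$, removed. Since $L_0$ and $L_\infty$ are transverse to the levels, $W$ is a product $P\times I$ with $2g$ two-handles attached, namely one half of each filling torus. The cylinders $c_i\times[0,\frac14]$ for odd $i$, and $c_i\times[\frac14,\frac12]$ for even $i\geq 2$, miss $L_0\cup L_\infty$. So the attaching circles are homotopic to $c_1,\dots,c_{2g}\subset P$. These circles normally generate $\pi_1(\Gamma)$, whence $\pi_1(W)=\pi_1(P/\Gamma)$. As $\Sigma/\Gamma$ is a sphere, $P/\Gamma$ is an annulus. Thus $\pi_1(W)$ is infinite cyclic, generated by $m_\infty$. By symmetry the same holds for $W'$.

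The torus $\partial\nu_\infty$ is correspondingly cut into two annuli by two circles. The inclusion of each of these four pieces into the matching piece of $Y'$ is an isomorphism on $\pi_1$. By van Kampen's theorem, $\pi_1(\partial\nu_\infty)\to\pi_1(Y')$ is an isomorphism. Therefore
$$
\pi_1(Y_0)/\langle\!\langle\lambda_1,\dots,\lambda_{2g},\lambda_\infty\rangle\!\rangle\cong\Z,
$$
generated by $m_\infty$. Let $\phi$ be the quotient map. By \eqref{tube}, $\iota_*\lambda_j=-\lambda_j$ and $\iota_*m_j=m_j$ in $H_1(Y_0)$. It follows that $\phi\circ\iota_*=\phi$, and then that $\phi(\lambda_0)=0$.

Finally, for $i\in\Z_{2g+1}$ let $c_i'$ be a parallel copy of $c_i$. The torus $c_i'\times\R/\Z$ meets each of $L_{i-1}$ and $L_{i+1}$ transversely in one point, and misses the other components. Hence $\phi(m_{i-1})=\pm\phi(m_{i+1})$. Since $2g+1$ is odd, $\phi(m_0),\dots,\phi(m_{2g})$ all agree up to sign. The surface $P$ shows that $\phi(m_0)=\pm\phi(m_\infty)=\pm1$.
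\end{proof}

Let $\tilde Y_0\to Y_0$ be the cyclic cover with fundamental group $\phi^{-1}(n\Z)$ and deck group $G$. By Lemma \ref{group} it extends to a branched cover $\tilde Y\to Y$, given over each $\nu_j$ by $(s,w)\mapsto(s,w^n)$. We denote by $\tilde L_j$ and $\tilde\lambda_j$ the circles $w=0$ and $w=1$ in the tube over $\nu_j$. The group $G$ rotates the coordinate $w$, and acts freely outside $\bigcup_j\tilde L_j$.

\begin{lemma}\label{cover}
\begin{itemize}
\item [{(1)}] $\iota$ lifts to an involution $\tilde\iota$ of $\tilde Y$ which commutes with $G$ and has the form \eqref{tube} in each tube.
\item [{(2)}] The circles $\tilde L_j$ normally generate $\pi_1(\tilde Y)$.
\item [{(3)}] For suitable signs, $\sum_j\pm\tilde\lambda_j=0$ in $H_1(\tilde Y_0;\Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $\phi$ is invariant, $\iota$ lifts, and its lifts commute with $G$. The lifts of $1$ and $\iota$ form an abelian group of order $2n$. As $n$ is odd, it has a unique involution $\tilde\iota$, which covers $\iota$. In a tube, $\tilde\iota(s,w)=(-s,-\zeta w)$ with $\zeta^n=\zeta^2=1$, so $\zeta=1$.

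(2) The group $\pi_1(\tilde Y_0)$ surjects onto $\pi_1(\tilde Y)$ and is generated by $m_\infty^n$ and $\ker\phi$. The loop $m_\infty^n$ bounds a disc in $\tilde Y$. The kernel is generated by conjugates of the $\lambda_j$, each of which lifts to a loop freely homotopic in $\tilde Y$ to some $\tilde L_j$.

(3) The class $\phi/n\in H^1(\tilde Y_0;\Z)$ equals $\pm1$ on each meridian and $0$ on each $\tilde\lambda_j$. Its Lefschetz dual therefore has boundary $\sum_j\pm\tilde\lambda_j$.
\end{proof}

\noindent{\bf Part 2:}\hspace{2mm}
Let $X=\tilde Y\times\s^1$, where $\s^1=\R/\Z$ has coordinate $t$. The involution $\tau(q,t)=(\tilde\iota q,-t)$ commutes with $G$. Let $\pi:X\to Y\times\s^1$ be the branched cover, and put $T_j=\tilde L_j\times\s^1$. From now on we identify homology classes with their Poincar\'e duals.

\begin{lemma}\label{form}
There is a symplectic form on $X$, invariant under $G$ and $\tau$, for which the tori $T_j$ and $\tilde\lambda_j\times\s^1$ are symplectic and the canonical class is
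$$
K_X=n(2g-2)T_\infty+(n-1)\sum_jT_j.
$$
\end{lemma}

\begin{proof}
Choose a closed $1$-form $\eta$ on $Y$ with nonzero periods on $L_1,\dots,L_{2g}$. These circles are disjoint, so after adding an exact form we may assume that $\eta$ restricts to a nowhere zero form on each. Since $\iota$ reverses each circle, this remains true when $\eta$ is replaced by $\frac12(\eta-\iota^*\eta)$. For small $\epsilon>0$, the closed form $\theta=dz+\epsilon\eta$ then satisfies $\iota^*\theta=-\theta$ and $\theta(\partial_z)>0$, and restricts to a nowhere zero form on every $L_j$. We take the tubes so thin that $\theta(\partial_s)\neq0$ on them.

Let $\omega_\Sigma$ be an $h$-invariant area form. Then $\omega_0=\omega_\Sigma+\theta\wedge dt$ is a symplectic form on $Y\times\s^1$, invariant under $(q,t)\mapsto(\iota q,-t)$. The tori $w=\text{const}$ in $\nu_j\times\s^1$ are symplectic. Letting $\epsilon\to0$ shows that the canonical class is $(2g-2)[L_\infty\times\s^1]$. Replacing $w$ by $\bar w$ where necessary, we may assume that $w$ gives the positive normal orientation of these tori.

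We now perform the usual construction on a branched cover (cf.\ \cite{Go}) invariantly. In each tube of $X$ write $w=re^{i\vartheta}$ and put $\beta=f(r)r^2d\vartheta$, where $f=1$ near $0$ and $f=0$ near $1$. Extend $\beta$ by zero. It is invariant under $G$ and $\tau$, and $(d\beta)^2=0$. Thus $\omega_1=\pi^*\omega_0+\delta\,d\beta$ satisfies
$$
\omega_1^2=\pi^*\omega_0^2+2\delta\,\pi^*\omega_0\wedge d\beta.
$$
The first term is nonnegative, and positive off $\bigcup_jT_j$. The second is positive near $\bigcup_jT_j$. So $\omega_1$ is symplectic for small $\delta>0$, and it agrees with $\pi^*\omega_0$ on the tori $w=\text{const}$. The ramification formula $K_X=\pi^*K_{Y\times\s^1}+(n-1)\sum_jT_j$, together with $\pi^*[L_\infty\times\s^1]=nT_\infty$, gives the canonical class.
\end{proof}

The involution $\tau$ has $8g+8=8N$ fixed points, four on each $T_j$, and all are fixed by $G$. Around each choose a small equivariant Darboux ball inside the tube, on which $G$ acts unitarily and $\tau=-1$. Remove the open balls, divide by $\tau$, and collapse the Hopf circles of each boundary $\R\P^3$. This symplectic cut gives a closed symplectic $4$-manifold $M$ with a symplectic $G$-action. It is the resolution of $X/\tau$, with $8N$ exceptional symplectic $(-2)$-spheres.

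\begin{lemma}\label{homeo}
$M$ is minimal and homeomorphic to $E(N)$.
\end{lemma}

\begin{proof}
By van Kampen's theorem $\pi_1(M)=\pi_1(X/\tau)$. Since $\tau$ has a fixed point, $\pi_1(X)\to\pi_1(X/\tau)$ is onto \cite[II.6.3]{Br}. By Lemma \ref{cover}(2), $\pi_1(X)$ is normally generated by the circles $\tilde L_j\times\{0\}$ and a circle $\{q\}\times\s^1$ with $\tilde\iota q=q$. The involution acts on each of these circles as a reflection, so its image in $X/\tau$ is an arc. Hence $M$ is simply connected.

The tori $\tilde\lambda_j\times\s^1$ are disjoint from their images under $\tau$. They descend to disjoint embedded symplectic tori $F_j\subset M$ with $F_j^2=0$. We claim that
\begin{equation}\label{KM}
K_M=n(g-1)F_\infty+\frac{n-1}{2}\sum_jF_j.
\end{equation}
The class $F_j$ pulls back to $2T_j$ on $X$ minus the balls. So by Lemma \ref{form} the two sides differ by a rational combination of the exceptional spheres. Both sides are orthogonal to these spheres, which span a negative definite subspace. Since $H^2(M;\Z)$ is torsion free, \eqref{KM} follows.

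In particular $K_M^2=0$. As $\chi(X)=0$, we have $\chi(M)=-4N+2\cdot 8N=12N$. The formula $K_M^2=2\chi(M)+3\sign(M)$ then gives $\sign(M)=-8N$.

Lemma \ref{cover}(3) gives $\sum_j\pm F_j=0$, so $\sum_jF_j$ is divisible by $2$. If $N$ is even, then $g-1$ is even, so $K_M$ is divisible by $2$ and the intersection form is even. If $N$ is odd, the form is odd by Rokhlin's theorem. Thus $M$ and $E(N)$ have isomorphic intersection forms, and they are homeomorphic by Freedman's theorem \cite{F}.

For minimality, choose a compatible almost complex structure $J$ making all the $F_j$ holomorphic. By \eqref{KM} and positivity of intersections, $K_M\cdot C\geq0$ for every $J$-holomorphic curve $C$. The class of a symplectic $(-1)$-sphere is represented by a union of $J$-holomorphic curves for every compatible $J$ (cf.\ \cite{McD}), and it pairs with $K_M$ to give $-1$. So there is no such sphere.
\end{proof}

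It remains to find the fixed points of a generator $\rho$ of $G$. If $\rho x=\tau x$ for some $x\in X$, then $\rho^2x=x$, and so $\rho x=x$ because $n$ is odd. Thus the fixed-point set in $X/\tau$ consists of the $2N$ spheres $T_j/\tau$, which give $2N$ fixed spheres in $M$. In each Darboux ball, $\rho$ has eigenvalues $1$ and a primitive $n$-th root of unity. It therefore has exactly two fixed points on the corresponding exceptional sphere. One lies on a fixed sphere, and the other is isolated. So there are $8N$ isolated fixed points, and
$$
\chi(M^\rho)=2\cdot2N+8N=\chi(M).
$$
By the Lefschetz fixed point theorem, $\rho$ has trace $b_2(M)$ on the free abelian group $H_2(M;\Z)$. Having finite order, it acts as the identity. This proves Theorem A.

\vspace{3mm}

\noindent{\bf Proof of Corollary A}

\vspace{2mm}

Existence is the case $N=2$ of Theorem A. Conversely, let a finite group act smoothly and homologically trivially on a homotopy $K3$ surface. By McCooey \cite{Mc1}, such a group is abelian whenever $H_1=0$ and $b_2\geq3$. By \cite[Theorem 4.1]{Mc2}, a simply connected $4$-manifold with $b_2\geq 2$ and a homologically trivial locally linear $\Z_p\times\Z_p$-action is homeomorphic to a connected sum of copies of $\pm{\mathbb C}\P^2$ and $\s^2\times\s^2$. A homotopy $K3$ surface is not, so the group is cyclic. Its order is odd, because a simply connected spin $4$-manifold with a homologically trivial involution has signature zero \cite{Rub} (see also \cite{Ma}). \hfill$\Box$

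\section{Symplectic $\Z_p$-actions on minimal $4$-manifolds}

In this section $(M,\omega)$ is minimal, and $G\equiv\Z_p$ acts symplectically with $b_G^{2,+}\geq2$. We fix a generator $\rho$ and an invariant compatible almost complex structure $J$. We write $K$ for the canonical bundle and also for its first Chern class. Positivity of intersections and the adjunction formula for $J$-holomorphic curves \cite{MW} are used freely. For a fixed point $x$ with weights $(a,b)$, put
$$
\kappa(x)=a+b\in\Z_p.
$$
Then $G$ acts on the fiber $K_x$ with weight $-\kappa(x)$, and $x$ is of type (1) exactly when $\kappa(x)=0$.

The analytic input is the following result of Taubes \cite{T}, in the equivariant form given by Chen and Kwasik \cite[Section 3]{CK}.

\begin{theorem}\label{taubes}
There is an invariant cycle $D=\sum_in_iC_i$, possibly empty, of distinct irreducible $J$-holomorphic curves with $n_i>0$, which represents $K$ and has the following property. For every small invariant regular neighborhood $U$ of $|D|=\bigcup_iC_i$, the bundle $K$ has an invariant section $\alpha$ with no zeros outside $U$, whose winding number along a meridian of $C_i$ is $n_i$.
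\end{theorem}

Here $\alpha$ is the $K$-component of an invariant solution of the perturbed Seiberg--Witten equations, for a large value of the parameter. The zero sets converge to $|D|$, and the winding numbers are the local intersection numbers which define the multiplicities in \cite[Section 5]{T}. See also \cite[Section 1]{C2}.

As noted in \cite{CK}, minimality implies
\begin{equation}\label{nef}
K\cdot C_i\geq0\quad\text{for all }i.
\end{equation}
Indeed, $K\cdot C_i=D\cdot C_i<0$ would force $C_i^2<0$, and then $C_i$ would be an embedded $(-1)$-sphere by adjunction.

The proof of Theorem B has three stages. We first bound the number of components of $|D|$ on which $\kappa$ is not identically zero. We then describe the part of $D$ on which $K$ has degree zero. Finally we count the fixed points on the remaining components.

For the first stage we use the Borel cohomology $H^*_G(M;\Z)=H^*(M_G;\Z)$. Restriction to a fixed point $x$ defines a homomorphism
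$$
w_x:H^2_G(M;\Z)\to H^2(BG;\Z)=\Z_p,
$$
which sends the Chern class of an equivariant line bundle to its weight at $x$.

\begin{lemma}\label{weight}
Each invariant integral cycle $Z$ supported on $|D|$ has a lift $[Z]_G\in H^2_G(M;\Z)$, additive in $Z$, such that for every fixed point $x$:
\begin{itemize}
\item [{(1)}] $w_x([Z]_G)=0$ if $x$ is not in the support of $Z$;
\item [{(2)}] $w_x([C]_G)$ is the normal weight of $C$ at $x$, if $C$ is an invariant embedded curve through $x$;
\item [{(3)}] $w_x([D]_G)=-\kappa(x)$.
\end{itemize}
In particular, every fixed point with $\kappa\neq0$ lies on $|D|$.
\end{lemma}

\begin{proof}
By duality, $H^j(M,M\setminus U;\Z)\cong H_{4-j}(|D|;\Z)$, which vanishes for $j<2$. The Borel spectral sequence therefore gives
$$
H^2_G(M,M\setminus U;\Z)\cong H_2(|D|;\Z)^G.
$$
Let $[Z]_G$ be the image in $H^2_G(M;\Z)$ of the class corresponding to $Z$. The same construction can be made with the support of $Z$ in place of $|D|$. This gives (1), and shows that $[C]_G$ in (2) is the image of the equivariant Thom class, which gives (2). By Theorem \ref{taubes}, the relative equivariant Euler class of $(K,\alpha)$ corresponds to $D$. Hence $[D]_G=c_1^G(K)$, which gives (3).
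\end{proof}

The next lemma is in the spirit of Edmonds' results \cite{E2} on the linear independence of fixed surfaces in homology mod $p$.

\begin{lemma}\label{count}
At most $1-b_G^1+b_G^{2,+}+t_p$ connected components of $|D|$ contain a fixed point with $\kappa\neq0$.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_m$ be the parts of $D$ supported on these components, and choose a fixed point $x_j$ on $D_j$ with $\kappa(x_j)\neq0$. Since $t_p\geq b_G^1$, we may assume $m\geq1$. The cycles $D_j$ are invariant and pairwise disjoint, and $D_j^2=K\cdot D_j\geq0$ by \eqref{nef}. They therefore span a positive semidefinite subspace of $H^2(M;\R)^G$. The cup product on $H^2(M;\R)^G$ is nondegenerate, so this subspace has dimension at most $b_G^{2,+}$. Hence
$$
A=\Big\{u\in\Z^m:\sum_ju_jD_j=0\text{ in }H^2(M;\R)\Big\}
$$
is a direct summand of $\Z^m$ of rank at least $m-b_G^{2,+}$.

Let $T$ be the torsion subgroup of $H^2_G(M;\Z)$. Since $H^2_G(M;\R)=H^2(M;\R)^G$, the map $u\mapsto\sum_ju_j[D_j]_G$ sends $A$ into $T$. By Lemma \ref{weight}, its composition with $(w_{x_1},\dots,w_{x_m})$ is
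$$
u\mapsto(-u_1\kappa(x_1),\dots,-u_m\kappa(x_m))\in\Z_p^m.
$$
This is injective on $A/pA$, because $A$ is a direct summand. Thus $\operatorname{rank}A\leq\dim T/pT$.

As there is a fixed point, $\pi_1(M_G)=\pi_1(M)\rtimes G$. So $H_1(M_G;\Z)=\Z_p\oplus B$, where $B$ is the group of coinvariants of $H_1(M;\Z)$. The group $B$ has rank $b_G^1$, and $\dim B/pB\leq t_p$. By universal coefficients, $T$ is isomorphic to the torsion subgroup of $\Z_p\oplus B$. Therefore $\dim T/pT\leq1+t_p-b_G^1$, and the lemma follows.
\end{proof}

From now on we assume all the hypotheses of Theorem B. If $p=2$, every fixed point is of type (1) and there is nothing to prove, so let $p$ be odd. Write $D=D_0+D_+$, where $K$ has degree zero on the curves of $D_0$ and positive degree on those of $D_+$. Let $R$ be the sum of the curves of $D_+$, each taken with multiplicity one.

Case (i) of the next lemma follows the analysis of \cite[Section 3]{CK}. We include the argument because our hypotheses are weaker.

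\begin{lemma}\label{shape}
Let $\Lambda$ be a connected component of $|D_0|$ containing a fixed point with $\kappa\neq0$. Then $\kappa$ is constant on $\Lambda^G$, and one of the following holds.
\begin{itemize}
\item [{(i)}] $\Lambda$ is a component of $|D|$, and $\Lambda^G$ is a group of type {\em (2), (3), (4)} or {\em (5)}.
\item [{(ii)}] $\Lambda$ meets $R$, and is a linear chain of invariant embedded $(-2)$-spheres $C_1,\dots,C_{v-1}$ meeting transversely. It has exactly $v$ fixed points $x_1,\dots,x_v$, with $x_i,x_{i+1}\in C_i$, and $2\leq v\leq p-2$.
\end{itemize}
\end{lemma}

\begin{proof}
For a curve $C\subset\Lambda$ we have $D\cdot C=K\cdot C=0$. By adjunction, either $C$ is an embedded $(-2)$-sphere, or $C^2=0$ and $C$ is a whole component of $|D|$. In the latter case $C$ is an embedded torus, a sphere with one node, or a sphere with one ordinary cusp.

Suppose $\Lambda$ consists of $(-2)$-spheres, and let $Z$ be the part of $D$ supported on it. Then $Z\cdot C=-D_+\cdot C\leq0$ for each $C\subset\Lambda$. By \cite[Lemmas I.2.10 and I.2.12]{BPV}, the intersection graph of $\Lambda$ is an $ADE$ diagram if $\Lambda$ meets $R$, and an affine $ADE$ diagram otherwise.

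We claim that each sphere is invariant. For $p=3$ this holds because $(\rho C)\cdot C=C^2<0$. For $p\geq5$, note that at most three of the spheres pass through any point, and each meets at most four others. So the spheres through a fixed point are invariant, and so are the neighbors of an invariant sphere. The claim follows by connectedness.

Two of the spheres meet in at most two points and $p$ is odd, so all intersection points are fixed. Each sphere has exactly two fixed points, by pseudofreeness. This excludes every tree with a vertex of valence at least three. What remains is a linear chain if $\Lambda$ meets $R$. Otherwise $\Lambda$ is a cycle with distinct transverse intersections, two spheres with a simple tangency, or three spheres through one point.

To find the weights, recall that an equivariant line bundle $\mathcal L$ over a closed Riemann surface with an effective $G$-action satisfies
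$$
\deg\mathcal L=\sum_x w_x(\mathcal L)/a_x \bmod p,
$$
where $a_x$ is the tangent weight at the fixed point $x$. We apply this to the pull-back of $K$ to the normalization of a curve of $\Lambda$. On a sphere the two tangent weights are opposite, so $\kappa$ takes the same value at both fixed points. On a torus with a fixed point we have $p=3$, and there are three fixed points with the same tangent weight $k$. Each has $\kappa\in\{0,2k\}$, and the three values sum to zero, so they are equal. Thus $\kappa$ is constant on $\Lambda^G$, and a torus gives type (5).

At the node of a nodal sphere the weights are opposite, so $\kappa=0$ and this case does not occur. A cusp is parametrized to leading order by $z\mapsto(z^2,z^3)$, and so has weights $(2k,3k)$. A simple tangency has weights $(k,2k)$, and a point with three invariant tangent directions has weights $(k,k)$. In each case $k$ is the weight of the parameter on the spheres. The other fixed point of each sphere therefore has weights $(-k,\kappa+k)$. This gives types (2), (3) and (4). The restrictions on $p$ hold because $\kappa$ and all weights are nonzero.

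Along a chain or a cycle, the weights at successive fixed points are
$$
(-a_0,a_1),\ (-a_1,a_2),\ \dots,\qquad a_i-a_{i-1}=\kappa\neq0,
$$
and no $a_i$ is zero. On a cycle this progression continues indefinitely, which is impossible. On a chain it has $v+1$ terms, so $v+1\leq p-1$.
\end{proof}

Call a fixed point {\it exceptional} if $\kappa\neq0$ there and it does not lie on a component as in Lemma \ref{shape}(i). Let $\mathcal E$ be the set of exceptional points. Each lies on $R$ or on a chain as in (ii). The main step of the last stage is to bound the length of such a chain independently of $p$.

\begin{lemma}\label{chain}
Let $\Lambda$ be as in Lemma \ref{shape}{\em (ii)}, and let $Z=\sum_{i=1}^{v-1}n_iC_i$ be the part of $D$ supported on it. Then
$$
v\leq Z\cdot R+|\Lambda^G\cap R|.
$$
\end{lemma}

\begin{proof}
Put $n_0=n_v=0$. From $D\cdot C_i=0$ we get
\begin{equation}\label{concave}
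2n_i-n_{i-1}-n_{i+1}=D_+\cdot C_i\geq0\qquad(1\leq i\leq v-1),
\end{equation}
with strict inequality exactly when $C_i$ meets $R$. So the sequence $n_0,\dots,n_v$ is concave. It increases strictly to its maximum $H$, equals $H$ on an interval $l\leq i\leq l'$, and then decreases strictly. In particular $n_i\geq i$ for $i\leq l$, and $n_i\geq v-i$ for $i\geq l'$. By \eqref{concave}, both $C_l$ and $C_{l'}$ meet $R$. There are four cases.

(a) $l<l'$ and $x_{l+1}\notin R$. The only curves of $D$ through $x_{l+1}$ are $C_l$ and $C_{l+1}$, both of multiplicity $H$. Their normal weights add up to $\kappa$, so Lemma \ref{weight} gives $H\kappa=-\kappa\bmod p$. Hence $Z\cdot R\geq H\geq p-1>v$.

(b) $l<l'$ and $x_{l+1}\in R$. Then $C_{l+1}$ meets $R$, so $l'=l+1$ by \eqref{concave}. Hence $Z\cdot R\geq n_l+n_{l+1}\geq v-1$, and $\Lambda^G\cap R$ is nonempty.

(c) $l=l'$ and $C_l\cdot R\geq2$. Then $Z\cdot R\geq2H\geq l+(v-l)=v$.

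(d) $l=l'$ and $C_l\cdot R=1$. The single point of $C_l\cap R$ is fixed, as both curves are invariant. Reversing the chain if necessary, we may assume that it is $x_l$, which also lies on $C_{l-1}$ if $l>1$. Hence $Z\cdot R\geq n_{l-1}+n_l\geq(l-1)+(v-l)=v-1$, and again $\Lambda^G\cap R$ is nonempty.
\end{proof}

\begin{lemma}\label{curve}
If $C$ is a curve of $D_+$ with multiplicity $n$, then
$$
D_0\cdot C+|C\cap M^G|\leq6n\,K\cdot C.
$$
\end{lemma}

\begin{proof}
Let $d=K\cdot C\geq1$, and let $p_a=1+\frac12(C^2+d)\geq 0$ be the arithmetic genus. Since $D\cdot C=d$,
\begin{equation}\label{adj}
(D-nC)\cdot C+2np_a=d+n(d+2)\leq4nd.
\end{equation}
Suppose $C$ is not invariant. Then $\rho C$ is another curve of $D_+$, and it passes through every fixed point on $C$. Thus
$$
D_0\cdot C+|C\cap M^G|\leq(D_0+\rho C)\cdot C\leq(D-nC)\cdot C\leq4nd.
$$
Now suppose $C$ is invariant, and let $g$ be the genus of its normalization. The action on the normalization is nontrivial, so by Riemann--Hurwitz it has at most $2+\frac{2g}{p-1}\leq2+g$ fixed points. By adjunction, $C$ has at most $p_a-g$ singular points. So $|C\cap M^G|\leq2+p_a$, and \eqref{adj} gives
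$$
D_0\cdot C+|C\cap M^G|\leq4nd+2\leq6nd.\qedhere
$$
\end{proof}

\vspace{1mm}

\noindent{\bf Proof of Theorem B}

\vspace{2mm}

Sum the inequality of Lemma \ref{chain} over all chains, and add the exceptional points which lie on no chain; the latter all lie on $R$. With Lemma \ref{curve} this gives
\begin{equation}\label{exc}
|\mathcal E|\leq D_0\cdot R+|R\cap M^G|\leq6K\cdot D_+=6c_1^2.
\end{equation}
Discard $\mathcal E$. Each fixed point with $\kappa=0$ is a group of type (1). By Lemmas \ref{weight} and \ref{shape}, the other remaining points form groups of types (2)--(5), which lie on distinct components of $|D|$. Lemma \ref{count} bounds their number. \hfill$\Box$

\vspace{3mm}

\noindent{\bf Proof of Corollary B}

\vspace{2mm}

Since the action is homologically trivial, $|M^G|=\chi(M)$, and the $G$-signature theorem \cite{HZ} reads $(p-1)\sign(M)=\sum_x\df_x$. For a fixed point with weights $(a,b)$,
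$$
\df_x=-\sum_{j=1}^{p-1}\cot\frac{\pi ja}{p}\cot\frac{\pi jb}{p}.
$$
Put $e_x=2+3\df_x/(p-1)$. Then
\begin{equation}\label{sum}
c_1^2=2\chi(M)+3\sign(M)=\sum_{x\in M^G}e_x.
\end{equation}
We have $\sum_{j=1}^{p-1}\cot^2\frac{\pi j}{p}=\frac13(p-1)(p-2)$. So $e_x=p$ at a point of type (1), and $e_x\geq4-p$ at every fixed point by the Cauchy--Schwarz inequality. We shall also use
$$
12\chi_h=c_1^2+\chi(M),\qquad 2\chi_h=1-b_1+b_2^+.
$$

If $p\leq3$, then $e_x\geq1$ for all $x$. Hence $|M^G|=\chi(M)\leq c_1^2$ and $\chi_h\leq\frac16c_1^2$, which implies all three assertions.

Let $p\geq5$, and let $\delta_i$ be the number of groups of type $(i)$ in the partition constructed above. The total defects of the groups are computed in \cite[Lemma 3.8]{CK}:
\begin{itemize}
\item type (2): $-8r$ if $p=6r+1$, and $8r+8$ if $p=6r+5$;
\item type (3): $-8r$ if $p=4r+1$, and $2$ if $p=4r+3$;
\item type (4): $-8r$ if $p=3r+1$, and $-4r$ if $p=3r+2$.
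\end{itemize}
In each line, the sum of $e_x$ over the group is $0$ in the first case and greater than $4$ in the second. By \eqref{sum} and \eqref{exc},
$$
p\,\delta_1\leq\sum_{x\notin\mathcal E}e_x\leq c_1^2+(p-4)|\mathcal E|\leq(6p-23)c_1^2.
$$
Thus $\delta_1\leq6c_1^2$, which is (b).

By Theorem B, $\delta_2+\delta_3+\delta_4\leq2\chi_h+t_p$. Therefore
$$
12\chi_h=c_1^2+|\mathcal E|+\delta_1+2\delta_2+3\delta_3+4\delta_4\leq13c_1^2+8\chi_h+4t_p,
$$
which is (a).

Under the hypothesis of (c), the second case holds in each line. So the sum of $e_x$ over any group is at least the number of its points. Hence $\chi(M)-|\mathcal E|\leq(6p-23)c_1^2$, and $12\chi_h\leq(6p-16)c_1^2$. This proves (c). \hfill$\Box$

\vspace{3mm}

Our last example shows that \eqref{exc} can be an equality, and that the conclusion of \cite[Theorem B]{CK} does not hold unchanged under the hypotheses of Theorem B.

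\begin{example}
Consider the surface
$$
z^2=y^5+x_0^2x_1(x_0^7+x_1^7)
$$
in the weighted projective space $\P(1,1,2,5)$. Its only singularity is an $A_4$-point at $[0:1:0:0]$. The minimal resolution $M$ is a minimal surface of general type with $c_1^2=1$. Let $G=\Z_7$ act by
$$
[x_0:x_1:y:z]\mapsto[\mu_7^5x_0:x_1:\mu_7^2y:\mu_7^5z],
$$
and give $M$ an invariant K\"ahler form. The holomorphic $2$-form given by $x_0\,dx_0\wedge dy/z$ in the chart $x_1=1$ is invariant, so $b_G^{2,+}\geq3$.

The singular surface has three fixed points. At $[1:0:0:0]$ the weights are $(-1,1)$. At $[0:0:1:1]$, in the coordinates $x_0y^2/z$ and $x_1y^2/z$, they are $(4,-1)$. The singular point has local equation $uv=y^5$, with $u$ and $v$ of weight $5$. The charts $(u/y^i,y^{i+1}/u)$, $0\leq i\leq4$, of its resolution give five isolated fixed points, with weights
$$
(5,-3),\quad(3,-1),\quad(1,1),\quad(-1,3),\quad(-3,5).
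$$
So the action is pseudofree, and exactly six fixed points have $\kappa\neq0$. By the Hodge index theorem, $M$ has no nonzero effective divisor $F$ with $F^2=K\cdot F=0$. Hence all six points are exceptional for the given complex structure, and $|\mathcal E|=6c_1^2$.

These six points cannot be partitioned into groups of types (2)--(4) in any other way either. Exactly one of them has two equal weights. For $p=7$, a group of type (2) or (4) contains exactly one such point, and a group of type (3) contains none. A partition would thus require $6=2+3j$ or $6=4+3j$ for an integer $j$.
\end{example}

\end{document}
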